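\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathtt{data}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of regularity for multi-phase variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of De Filippis and Oh that local minimizers of
\[
w\mapsto\int_\Omega |Dw|^p+a(x)|Dw|^q+b(x)|Dw|^s\,dx,
\qquad 0\le a\in C^{0,\alpha},\quad 0\le b\in C^{0,\beta},
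\]
have a locally H\"older continuous gradient when $q/p\le 1+\alpha/n$ and $s/p\le 1+\beta/n$. The equality cases are included. The only regularity theorem we use is the classical excess decay for autonomous, uniformly elliptic integrands.
\end{abstract}

\section{Introduction and results}

The purpose of this paper is to reduce the regularity theory of multi-phase integrals to the Schauder theory of integrals with standard growth. We first recall the background. For a functional such as
\[
w\mapsto\int_\Omega a(x)|Dw|^p\,dx,\qquad \Omega\subset\R^n\ \text{open},\quad n\ge2,
\]
with a positive H\"older continuous coefficient, one proves H\"older continuity of the gradient by freezing the coefficient on a small ball and comparing with the minimizer of the frozen problem; see \cite{GG,Lieb}. The method works because the frozen and the original integrands are comparable for all values of the gradient.

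Comparability fails near the zeros of $a(\cdot)\ge0$ for Zhikov's double phase integrand $|z|^p+a(x)|z|^q$ \cite{Zh}. Minimizers can then be irregular if $q$ is too far from $p$ \cite{ELM,FMM}. For $a\in C^{0,\alpha}$, gradient H\"older continuity was proved by Colombo and Mingione \cite{CM} when $q/p<1+\alpha/n$, and by Baroni, Colombo and Mingione \cite{BCM} in the case of equality.

De Filippis and Oh \cite{DO} considered the multi-phase energy
\begin{equation}\label{energy}
w\mapsto\int_\Omega H(x,Dw)\,dx,\qquad H(x,z):=|z|^p+a(x)|z|^q+b(x)|z|^s,\qquad 1<p<q\le s,
\end{equation}
where
\begin{equation}\label{coef}
0\le a\in C^{0,\alpha}(\Omega),\qquad 0\le b\in C^{0,\beta}(\Omega),\qquad \alpha,\beta\in(0,1],
\end{equation}
and each exponent is constrained only by the regularity of its own coefficient:
\begin{equation}\label{gap}
\frac qp\le 1+\frac\alpha n,\qquad \frac sp\le 1+\frac\beta n .
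\end{equation}
We reprove their main result, \cite[Theorem 1]{DO}, with an exponent $\nu$ that is independent of the coefficients.

\begin{theorem}[Gradient H\"older continuity]\label{T1}
Assume \eqref{coef} and \eqref{gap}. There is $\nu=\nu(n,p,q,s)\in(0,1)$ such that every local minimizer of \eqref{energy} belongs to $C^{1,\nu}_{\loc}(\Omega)$.
\end{theorem}

On the way we obtain their Morrey estimate, \cite[Theorem 2]{DO}, with the decay exponent $n$ in place of $n-\vartheta$. We write $\data:=(n,p,q,s,[a]_{0,\alpha},[b]_{0,\beta})$.

\begin{theorem}[Morrey decay]\label{T2}
Assume \eqref{coef} and \eqref{gap}. There are $\eps,c>0$, depending only on $\data$, with the following property. Let $u$ be a local minimizer of \eqref{energy} and let $\Omega_0\Subset\Omega$ be open. Take $R_*\in(0,1]$ so small that $\int_B H(x,Du)\,dx\le\eps$ for all balls $B\subset\Omega_0$ of radius at most $R_*$. Then
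\[
\int_{B_{r_1}}H(x,Du)\,dx\le \frac{c}{R_*^{n}}\Big(\frac{r_1}{r_2}\Big)^{n}\int_{B_{r_2}}H(x,Du)\,dx
\]
for all concentric balls $B_{r_1}\subset B_{r_2}\Subset\Omega_0$ with $r_2\le1$.
\end{theorem}

The proof in \cite{DO} starts from Sobolev--Poincar\'e and Caccioppoli inequalities for $H$, local boundedness, and higher integrability in the interior and up to the boundary. It continues with a quantitative harmonic approximation lemma based on Lipschitz truncation, four alternatives for the sizes of $a$ and $b$, and two nested exit times. Later proofs cover much larger classes of problems. Baasandorj and Byun \cite{BB} treat Orlicz phases. H\"ast\"o and Ok \cite{HO1} treat generalized Orlicz growth without separating the phases, using higher integrability and a global Calder\'on--Zygmund estimate. Their streamlined proof in \cite{HO2} uses a Sobolev--Poincar\'e inequality, higher integrability and harmonic approximation. We need none of these tools.

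Here is the argument. For a radius $\varrho>0$ we define an integrand $H_\varrho\le H$ that equals $H$ for $|z|^p\le\varrho^{-n}$ and has $p$-growth beyond that level. By \eqref{gap}, on balls of radius $\varrho$ the integrand $H_\varrho$ is comparable to its frozen version, uniformly in $\varrho$. Ordinary freezing therefore applies to a minimizer $w$ of the $H_\varrho$-energy, and gives
\[
|Dw(x)|^p\le c\,\varrho^{-n}\int_{B_\varrho(x)}H_\varrho(y,Dw)\,dy .
\]
If the energy is small, the right-hand side is at most $(2\varrho)^{-n}$. But then $w$ also minimizes the $H_{2\varrho}$-energy, at distance $\varrho$ from the boundary, and we can repeat the step with $2\varrho$. The losses in the domain form a geometric series, so we reach a Lipschitz bound that does not depend on the initial $\varrho$. As the initial $\varrho$ tends to zero, the bound passes to the given minimizer $u$. Thus $u$ itself locally minimizes a truncated energy, and both theorems follow.

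Several ingredients are borrowed. The freezing argument in Lemma \ref{schauder} is classical \cite{GG,Lieb}, and we bound averages by summing excesses as in \cite{KM}. We include its proof because the uniformity of the constants matters. Approximation from below by integrands with standard growth is a known device; see \cite{Mar,CKP}. The level $|z|^p\approx\varrho^{-n}$ underlies the approximation results in \cite{Zh,ELM}. The closest construction to ours is that of \cite{HO1}, where an autonomous comparison integrand is made to approximate the given one up to the level at which the energy density equals $|B_\varrho|^{-1}$. The use of small energy in a scale invariant problem is familiar from harmonic maps \cite{SU}. The step that we have not found in the literature is the iteration on the truncation level in Lemma \ref{descent}.

\section{Notation and preliminaries}

Balls $B_r=B_r(x_0)$ are open, and are concentric when no center is shown. We write $(f)_r:=\fint_{B_r}f\,dx$, and $[a]_{0,\alpha}$, $[b]_{0,\beta}$ are the H\"older seminorms on $\Omega$. The letter $c$ denotes a constant that depends at most on $\data$ and may change between occurrences. A function $\varphi$ of $t\ge0$ is identified with the radial function $\varphi(z):=\varphi(|z|)$ on $\R^n$, whose gradient is $\partial\varphi(z)$. The same convention applies to $H(x,\cdot)$.

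\begin{definition}
A function $u\in W^{1,1}_{\loc}(\Omega)$ with $H(\cdot,Du)\in L^1_{\loc}(\Omega)$ is a \emph{local minimizer} of \eqref{energy} if
\[
\int_{\supp(u-v)}H(x,Du)\,dx\le\int_{\supp(u-v)}H(x,Dv)\,dx
\]
for every $v\in W^{1,1}_{\loc}(\Omega)$ with $\supp(u-v)\Subset\Omega$.
\end{definition}

For $f\in L^2(B_r,\R^n)$ we use the two seminorms
\[
M(f,r):=\Big(\fint_{B_r}|f|^2\,dx\Big)^{1/2},\qquad E(f,r):=M(f-(f)_r,r)\le M(f,r).
\]
For $0<\tau\le1$ they satisfy the elementary inequalities
\begin{gather}
M(f,\tau r)\le\tau^{-n/2}M(f,r),\qquad E(f,\tau r)\le\tau^{-n/2}E(f,r),\label{shrink}\\
M(f,\tau r)\le|(f)_r|+M(f-(f)_r,\tau r)\le M(f,r)+\tau^{-n/2}E(f,r).\label{mean}
\end{gather}

We consider Young functions $\varphi\in C^1[0,\infty)\cap C^3(0,\infty)$ such that $\varphi(0)=\varphi'(0)=0$ and, for some $\Lambda\ge0$ and all $t>0$,
\begin{equation}\label{young}
0<(p-1)\varphi'(t)\le t\varphi''(t)\le(s-1)\varphi'(t),\qquad t|\varphi'''(t)|\le\Lambda\varphi''(t).
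\end{equation}
Set $V_\varphi(z):=(\varphi'(|z|)/|z|)^{1/2}z$ and $V_\varphi(0):=0$. For $\varphi(t)=t^p/p$ this is $V_p(z):=|z|^{(p-2)/2}z$. Integrating $p\varphi'\le(t\varphi')'\le s\varphi'$ gives
\begin{equation}\label{Vsize}
p\,\varphi(z)\le|V_\varphi(z)|^2\le s\,\varphi(z).
\end{equation}
We recall from \cite[Lemma 3]{DE} that, up to constants depending only on $p$ and $s$,
\begin{equation}\label{mono}
(\partial\varphi(z_1)-\partial\varphi(z_2))\cdot(z_1-z_2)\approx|V_\varphi(z_1)-V_\varphi(z_2)|^2\approx\frac{\varphi'(|z_1|+|z_2|)}{|z_1|+|z_2|}\,|z_1-z_2|^2 .
\end{equation}
It follows that
\begin{equation}\label{convex}
|V_\varphi(z_1)-V_\varphi(z_2)|^2\le c\,\big[\varphi(z_1)-\varphi(z_2)-\partial\varphi(z_2)\cdot(z_1-z_2)\big].
\end{equation}
Indeed, with $\zeta_\theta:=z_2+\theta(z_1-z_2)$, the bracket equals $\int_0^1\theta^{-1}(\partial\varphi(\zeta_\theta)-\partial\varphi(z_2))\cdot(\zeta_\theta-z_2)\,d\theta$. The integrand is non-negative. For $\theta\ge1/2$ it is comparable to $|V_\varphi(z_1)-V_\varphi(z_2)|^2$ by \eqref{mono}, because $|\zeta_\theta|+|z_2|$ is then within a factor $2$ of $|z_1|+|z_2|$.

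The one regularity theorem that we quote is due to Diening, Stroffolini and Verde. It concerns integrands with no dependence on $x$, and it is also among the results quoted in \cite{DO}.

\begin{proposition}[{\cite[Theorem 6.4]{DSV}}]\label{frozen}
Let $\varphi$ satisfy \eqref{young}. Let $h\in W^{1,1}(B_r)$, with $\varphi(Dh)\in L^1(B_r)$, be a weak solution of $\operatorname{div}\partial\varphi(Dh)=0$ in $B_r$. Then
\[
E(V_\varphi(Dh),\tau r)\le c_0\,\tau^{\mu}\,E(V_\varphi(Dh),r)\qquad\text{for all }\tau\in(0,1],
\]
where $c_0\ge1$ and $\mu>0$ depend only on $n,p,s,\Lambda$.
\end{proposition}

The hypotheses in \cite{DSV} are that $\varphi'(t)\approx t\varphi''(t)$ and that $|\varphi''(t+\xi)-\varphi''(t)|\le C\varphi''(t)(|\xi|/t)^{\kappa}$ for $|\xi|<t/2$ and some $C,\kappa>0$. The second holds with $\kappa=1$ and $C=C(\Lambda)$, since $|(\log\varphi'')'(t)|\le\Lambda/t$.

\section{First regularity results}

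Fix once and for all a smooth non-increasing function $\chi$ on $[0,\infty)$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $0\le\varrho\le1$ define
\begin{equation}\label{trunc}
\begin{aligned}
T_\varrho(t)&:=\int_0^t\chi(\varrho^{n/p}\xi)\,d\xi,\\
H_\varrho(x,t)&:=\int_0^t\xi^{p-1}\big[p+q\,a(x)T_\varrho(\xi)^{q-p}+s\,b(x)T_\varrho(\xi)^{s-p}\big]\,d\xi .
\end{aligned}
\end{equation}
In particular $H_0=H$. Each $H_\varrho(x,z)$ is $C^1$ and strictly convex in $z$. We also set
\[
\gamma:=\frac{n(q-p)}{p}\in(0,1],\qquad L:=s\,2^{s}\big([a]_{0,\alpha}+[b]_{0,\beta}\big).
\]

\begin{lemma}[Truncated integrands]\label{prop}
Let $0<\varrho\le1$.
\begin{itemize}
\item[\rm(i)] We have $t^p\le H_\varrho(x,t)$, and $H_\varrho(x,t)\uparrow H(x,t)$ as $\varrho\downarrow0$. For each fixed $\varrho$ and each ball $B\Subset\Omega$, the ratio $H_\varrho(x,t)/t^p$ is bounded on $B\times(0,\infty)$.
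\item[\rm(ii)] If $|z|^p\le\varrho^{-n}$, then $H_\varrho(x,z)=H(x,z)$ and $\partial H_\varrho(x,z)=\partial H(x,z)$.
\item[\rm(iii)] For every $x\in\Omega$, the function $H_\varrho(x,\cdot)$ satisfies \eqref{young} with $\Lambda=\Lambda(p,q,s)$.
\item[\rm(iv)] If $x,y\in\Omega$ and $|x-y|\le\varrho$, then
\[
|H_\varrho(x,t)-H_\varrho(y,t)|\le L\Big(\frac{|x-y|}{\varrho}\Big)^{\gamma}t^p\qquad\text{for all }t\ge0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $T_\varrho(t)\uparrow t$ as $\varrho\downarrow0$. Moreover $T_\varrho\le2\varrho^{-n/p}$, and $T_\varrho(t)=t$ for $t\le\varrho^{-n/p}$. This gives (i) and (ii).

As conditions on $\varphi'$, the inequalities \eqref{young} are preserved by dilations of $t$, by positive multiples and by sums. So for (iii) it suffices to check them when $\varphi'(t)=\psi(t):=t^{p-1}T_1(t)^d$ with $d\in\{0,q-p,s-p\}$. Since $T_1$ is concave and non-decreasing with $T_1(0)=0$,
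\[
\frac{t\psi'(t)}{\psi(t)}=p-1+d\,\frac{tT_1'(t)}{T_1(t)}\in[p-1,s-1].
\]
The function $t|\psi''|/\psi'$ is continuous on $(0,\infty)$. It is constant on $(0,1]$ and on $[2,\infty)$, where $\psi$ is a multiple of a power. Hence it is bounded.

For (iv), note that \eqref{gap} reads $\alpha\ge n(q-p)/p$ and $\beta\ge n(s-p)/p$. Since $|x-y|\le\varrho\le1$ and $\alpha,\beta\ge\gamma$,
\begin{align*}
|a(x)-a(y)|\,T_\varrho^{q-p}&\le2^{q-p}[a]_{0,\alpha}|x-y|^\alpha\varrho^{-\alpha}\le2^s[a]_{0,\alpha}(|x-y|/\varrho)^\gamma,\\
|b(x)-b(y)|\,T_\varrho^{s-p}&\le2^{s-p}[b]_{0,\beta}|x-y|^\beta\varrho^{-\beta}\le2^s[b]_{0,\beta}(|x-y|/\varrho)^\gamma .
\end{align*}
Insert these bounds in \eqref{trunc}.
\end{proof}

Let $B\Subset\Omega$ be a ball and $0\le\varrho\le1$. We call $w\in W^{1,p}(B)$ an \emph{$H_\varrho$-minimizer in $B$} if $\int_BH_\varrho(x,Dw)\,dx$ is finite and is minimal in the class $w+W^{1,p}_0(B)$. Extension by zero shows that $w$ is then an $H_\varrho$-minimizer in every ball contained in $B$. For the same reason, a local minimizer of \eqref{energy} is an $H_0$-minimizer in every ball $B\Subset\Omega$. If $\varrho>0$, the integrand has $p$-growth, so $H_\varrho$-minimizers with prescribed boundary values in $W^{1,p}(B)$ exist by the direct method.

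\begin{lemma}[Schauder estimates at scale $\varrho$]\label{schauder}
There are $c_*=c_*(\data)\ge1$ and $\sigma=\sigma(n,p,q,s)\in(0,1)$ with the following property. If $0<\varrho\le1$ and $w$ is an $H_\varrho$-minimizer in $B_\varrho=B_\varrho(x_0)\Subset\Omega$, then for all $0<r\le\varrho$
\begin{align}
\fint_{B_r}H_\varrho(x,Dw)\,dx&\le c_*\fint_{B_\varrho}H_\varrho(x,Dw)\,dx,\label{sup}\\
E(V_p(Dw),r)^2&\le c_*\Big(\frac r\varrho\Big)^{2\sigma}\fint_{B_\varrho}H_\varrho(x,Dw)\,dx.\label{camp}
\end{align}
\end{lemma}

\begin{proof}
Put $\varphi:=H_\varrho(x_0,\cdot)$ and $W:=V_\varphi(Dw)$.

\smallskip
\emph{Step 1: comparison.} For $r\le\varrho$, let $h$ minimize $\int_{B_r}\varphi(Dh)\,dx$ in $w+W^{1,p}_0(B_r)$. Since $\varphi$ has $p$-growth, $h$ exists and its Euler--Lagrange equation can be tested with $w-h$. By Lemma \ref{prop}(i) and (iv), we have $|H_\varrho(x,\cdot)-\varphi|\le L(r/\varrho)^\gamma\varphi$ for $x\in B_r$. Using \eqref{convex}, then this bound, and then the minimality of both $w$ and $h$, we get
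\begin{align*}
M(W-V_\varphi(Dh),r)^2&\le c\fint_{B_r}[\varphi(Dw)-\varphi(Dh)]\,dx\\
&\le c\fint_{B_r}[H_\varrho(x,Dw)-H_\varrho(x,Dh)]\,dx+cL\Big(\frac r\varrho\Big)^\gamma\fint_{B_r}[\varphi(Dw)+\varphi(Dh)]\,dx\\
&\le 2cL\Big(\frac r\varrho\Big)^\gamma\fint_{B_r}\varphi(Dw)\,dx .
\end{align*}
The last average is at most $M(W,r)^2$ by \eqref{Vsize}. Proposition \ref{frozen} applies to $h$ by Lemma \ref{prop}(iii). Fix $\tau=\tau(n,p,q,s)\in(0,1)$ with $c_0\tau^\mu\le1/4$ and $\tau^{\gamma/2}\le1/2$. The triangle inequality and \eqref{shrink} give
\begin{equation}\label{step}
\begin{aligned}
E(W,\tau r)&\le\tfrac14E(V_\varphi(Dh),r)+\tau^{-n/2}M(W-V_\varphi(Dh),r)\\
&\le\tfrac14E(W,r)+c_1(r/\varrho)^{\gamma/2}M(W,r),
\end{aligned}
\end{equation}
where $c_1=c_1(\data)$.

\smallskip
\emph{Step 2: iteration.} Let $K:=1+2\tau^{-n/2}$ and fix $\delta=\delta(\data)\in(0,1)$ with $c_1K\delta^{\gamma/2}\le1/4$. Set $r_j:=\tau^j\delta\varrho$, $E_j:=E(W,r_j)$ and $M_j:=M(W,r_j)$. We claim that
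\[
E_j\le2^{-j}M_0\quad\text{and}\quad M_j\le KM_0\qquad\text{for all }j\ge0 .
\]
This is clear for $j=0$. If it holds up to the index $j$, then \eqref{step} and \eqref{mean} yield
\[
E_{j+1}\le\big(\tfrac14+c_1K\delta^{\gamma/2}\big)2^{-j}M_0\le2^{-j-1}M_0,\qquad
M_{j+1}\le M_0+\tau^{-n/2}\sum_{i=0}^jE_i\le KM_0,
\]
which proves the claim. Define $\sigma$ by $\tau^\sigma=1/2$, so that $0<\sigma\le\gamma/2$. Every $r\in(0,\varrho]$ lies in $(r_0,\varrho]$ or in some $(r_{j+1},r_j]$. Hence the claim and \eqref{shrink} give
\begin{equation}\label{Wdecay}
M(W,r)\le c\,M(W,\varrho),\qquad E(W,r)\le c\,(r/\varrho)^\sigma M(W,\varrho).
\end{equation}

By Lemma \ref{prop}(i) and (iv), $(1+L)^{-1}\varphi\le H_\varrho(x,\cdot)\le(1+L)\varphi$ for $x\in B_\varrho$. So $|W|^2\approx H_\varrho(x,Dw)$ by \eqref{Vsize}, and the first inequality in \eqref{Wdecay} gives \eqref{sup}. Next, $\varphi'(t)\ge t^{p-1}$ and \eqref{mono} imply $|V_p(z_1)-V_p(z_2)|\le c|V_\varphi(z_1)-V_\varphi(z_2)|$. Since
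\[
2E(f,r)^2=\fint_{B_r}\fint_{B_r}|f(x)-f(y)|^2\,dx\,dy,
\]
we obtain $E(V_p(Dw),r)\le cE(W,r)$. The second inequality in \eqref{Wdecay} now gives \eqref{camp}.
\end{proof}

\section{Different truncations}

We first observe that a minimizer whose gradient stays below a lower truncation level also minimizes the energy truncated at that level.

\begin{lemma}[Change of truncation]\label{switch}
Let $0\le\varrho'<\varrho\le1$, and let $w$ be an $H_{\varrho'}$-minimizer in a ball $B\Subset\Omega$. If $|Dw|^p\le\varrho^{-n}$ a.e.\ in $B$, then $w$ is an $H_\varrho$-minimizer in $B$.
\end{lemma}

\begin{proof}
Since $Dw$ is bounded, we may differentiate the energy under the integral sign. This gives $\int_B\partial H_{\varrho'}(x,Dw)\cdot D\eta\,dx=0$ for $\eta\in C_c^\infty(B)$. The field $\partial H_{\varrho'}(x,Dw)$ is bounded, so the identity extends to $\eta\in W^{1,p}_0(B)$. By Lemma \ref{prop}(ii), this field equals $\partial H_\varrho(x,Dw)$. Convexity then yields
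\[
\int_B[H_\varrho(x,Dw+D\eta)-H_\varrho(x,Dw)]\,dx\ge\int_B\partial H_\varrho(x,Dw)\cdot D\eta\,dx=0 .\qedhere
\]
\end{proof}

With $c_*$ from Lemma \ref{schauder}, we fix for the rest of the paper
\begin{equation}\label{eps}
\eps:=\frac{|B_1|}{2^n c_*}.
\end{equation}
The next lemma is the main step.

\begin{lemma}[Lowering the truncation level]\label{descent}
Let $B_{2R}\Subset\Omega$ with $R\le1$, and let $\varrho_j:=2^{-j}R$ for some integer $j\ge1$. If $w$ is an $H_{\varrho_j}$-minimizer in $B_{2R}$ and $\int_{B_{2R}}H_{\varrho_j}(x,Dw)\,dx\le\eps$, then $|Dw|^p\le R^{-n}$ a.e.\ in $B_R$.
\end{lemma}

\begin{proof}
Suppose that $\varrho_j\le\varrho\le R/2$ and that
\begin{equation}\label{ind}
w\text{ is an $H_\varrho$-minimizer in }B_{2R-\varrho}.
\end{equation}
Let $y\in B_{2R-2\varrho}$ be a Lebesgue point of $|Dw|^p$. Then $B_\varrho(y)\subset B_{2R-\varrho}$, so we can apply \eqref{sup} on $B_\varrho(y)$ and let $r\to0$. Since $t^p\le H_\varrho\le H_{\varrho_j}$, we find
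\[
|Dw(y)|^p\le c_*\fint_{B_\varrho(y)}H_{\varrho_j}(x,Dw)\,dx\le\frac{c_*\eps}{|B_1|\varrho^n}=(2\varrho)^{-n}.
\]
Thus $|Dw|^p\le(2\varrho)^{-n}$ a.e.\ in $B_{2R-2\varrho}$. By Lemma \ref{switch}, statement \eqref{ind} holds with $2\varrho$ in place of $\varrho$.

Now \eqref{ind} is true for $\varrho=\varrho_j$. We can therefore take $\varrho=\varrho_j,2\varrho_j,\dots,R/2$ in turn, and the last step gives the asserted bound.
\end{proof}

\section{Morrey decay and Theorem \ref{T2}}

The bound in Lemma \ref{descent} does not depend on $j$, and so it passes to the original problem.

\begin{proposition}[Small energy]\label{small}
Let $u$ be a local minimizer of \eqref{energy}. If $B_{2R}\Subset\Omega$, $R\le1$ and $\int_{B_{2R}}H(x,Du)\,dx\le\eps$, then $|Du|^p\le R^{-n}$ a.e.\ in $B_R$. Moreover, for all $0<r\le R$,
\begin{align}
\fint_{B_r}H(x,Du)\,dx&\le c_*\fint_{B_R}H(x,Du)\,dx,\label{usup}\\
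E(V_p(Du),r)^2&\le R^{-n}(r/R)^{2\sigma}.\label{ucamp}
\end{align}
\end{proposition}

\begin{proof}
Write $B:=B_{2R}$ and $\varrho_j:=2^{-j}R$ for $j\ge1$. Let $w_j\in u+W^{1,p}_0(B)$ be the $H_{\varrho_j}$-minimizer in $B$. By Lemma \ref{prop}(i) and minimality, for $i\le j$ we have
\begin{equation}\label{chain}
\int_BH_{\varrho_i}(x,Dw_j)\,dx\le\int_BH_{\varrho_j}(x,Dw_j)\,dx\le\int_BH_{\varrho_j}(x,Du)\,dx\le\int_BH(x,Du)\,dx\le\eps .
\end{equation}
In particular $\int_B|Dw_j|^p\,dx\le\eps$, so a subsequence converges weakly in $W^{1,p}(B)$ to some $w\in u+W^{1,p}_0(B)$. Lemma \ref{descent} gives $|Dw_j|^p\le R^{-n}$ a.e.\ in $B_R$. This constraint is convex and closed, so $w$ satisfies it too.

In \eqref{chain} let first $j\to\infty$, using weak lower semicontinuity, and then $i\to\infty$, using monotone convergence. We obtain
\[
\int_BH(x,Dw)\,dx\le\int_BH(x,Du)\,dx .
\]
If $Dw\ne Du$ on a set of positive measure, then by strict convexity $(u+w)/2$ has less energy in $B$ than $u$. This contradicts the minimality of $u$. Hence $Dw=Du$, and $|Du|^p\le R^{-n}$ a.e.\ in $B_R$.

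By Lemma \ref{switch} with $\varrho'=0$, the function $u$ is an $H_R$-minimizer in $B_R$. By Lemma \ref{prop}(ii), $H_R(x,Du)=H(x,Du)$ a.e.\ in $B_R$. Lemma \ref{schauder} with $\varrho=R$ now gives \eqref{usup}. It also gives \eqref{ucamp}, because $c_*\eps/|B_R|\le R^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\eps$ from \eqref{eps}. A radius $R_*$ as in the statement exists by absolute continuity of the integral. Put $R:=R_*r_2/2$. Then $2R\le\min\{r_2,R_*\}$, so Proposition \ref{small} applies in $B_{2R}$. If $r_1\le R$, then \eqref{usup} gives
\[
\fint_{B_{r_1}}H(x,Du)\,dx\le c_*\fint_{B_R}H(x,Du)\,dx\le c_*\Big(\frac{2}{R_*}\Big)^n\fint_{B_{r_2}}H(x,Du)\,dx .
\]
If $r_1>R$, then $r_2/r_1<2/R_*$, and the inequality between the outer terms is trivial.
\end{proof}

\begin{remark}
The constant in \cite[Theorem 2]{DO} is allowed to depend on a higher integrability exponent $\delta_g>0$ and on $\|H(\cdot,Du)\|_{L^{1+\delta_g}(\Omega_0)}$. By H\"older's inequality, $R_*$ can be chosen in terms of these two quantities and $\data$. So Theorem \ref{T2} also recovers that dependence.
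\end{remark}

\section{Gradient continuity}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ be a local minimizer and let $\Omega_0\Subset\Omega$ be open. By absolute continuity of the integral, there is $R\in(0,1]$ such that $B_{2R}(y)\Subset\Omega$ and $\int_{B_{2R}(y)}H(x,Du)\,dx\le\eps$ for every $y\in\Omega_0$. By Proposition \ref{small}, estimate \eqref{ucamp} holds on every ball of radius $r\le R$ centered in $\Omega_0$. Campanato's characterization of H\"older continuity \cite{Cam} gives $V_p(Du)\in C^{0,\sigma}_{\loc}(\Omega_0,\R^n)$.

The inverse map $V_p^{-1}(\zeta)=|\zeta|^{2/p-1}\zeta$ is locally Lipschitz if $p\le2$, and H\"older continuous with exponent $2/p$ if $p>2$. Since $\Omega_0$ was arbitrary,
\[
Du\in C^{0,\nu}_{\loc}(\Omega,\R^n),\qquad\nu:=\sigma\min\{1,2/p\},
\]
and $\nu$ depends only on $n,p,q,s$.
\end{proof}

\begin{remark}
The same proof applies to $|z|^p+\sum_{i=1}^ma_i(x)|z|^{p_i}$ with $0\le a_i\in C^{0,\alpha_i}(\Omega)$, $\alpha_i\in(0,1]$ and $1<p_i/p\le1+\alpha_i/n$. The phases enter only through Lemma \ref{prop}, which is checked term by term, with $q=\min_ip_i$ and $s=\max_ip_i$. The proof also applies to minimizers with values in $\R^N$, because \eqref{mono} and Proposition \ref{frozen} hold in that setting. The constants and $\nu$ then depend also on $N$ and on the exponents $p_i$.
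\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} S. Baasandorj, S.-S. Byun, Regularity for Orlicz phase problems. arXiv:2106.15131, (2021).

\bibitem{BCM} P. Baroni, M. Colombo, G. Mingione, Regularity for general functionals with double phase. Calc. Var. Partial Differential Equations 57:62, (2018).

\bibitem{Cam} S. Campanato, Propriet\`a di h\"olderianit\`a di alcune classi di funzioni. Ann. Scuola Norm. Sup. Pisa (3) 17, 175--188, (1963).

\bibitem{CKP} M. Carozza, J. Kristensen, A. Passarelli di Napoli, Regularity of minimizers of autonomous convex variational integrals. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13, 1065--1089, (2014).

\bibitem{CM} M. Colombo, G. Mingione, Regularity for double phase variational problems. Arch. Ration. Mech. Anal. 215, 443--496, (2015).

\bibitem{DO} C. De Filippis, J. Oh, Regularity for multi-phase variational problems. J. Differential Equations 267, 1631--1670, (2019). arXiv:1807.02880.

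\bibitem{DE} L. Diening, F. Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth. Forum Math. 20, 523--556, (2008).

\bibitem{DSV} L. Diening, B. Stroffolini, A. Verde, Everywhere regularity of functionals with $\varphi$-growth. Manuscripta Math. 129, 449--481, (2009).

\bibitem{ELM} L. Esposito, F. Leonetti, G. Mingione, Sharp regularity for functionals with $(p,q)$ growth. J. Differential Equations 204, 5--55, (2004).

\bibitem{FMM} I. Fonseca, J. Mal\'y, G. Mingione, Scalar minimizers with fractal singular sets. Arch. Ration. Mech. Anal. 172, 295--307, (2004).

\bibitem{GG} M. Giaquinta, E. Giusti, Differentiability of minima of non-differentiable functionals. Invent. Math. 72, 285--298, (1983).

\bibitem{HO1} P. H\"ast\"o, J. Ok, Maximal regularity for local minimizers of non-autonomous functionals. J. Eur. Math. Soc. 24, 1285--1334, (2022).

\bibitem{HO2} P. H\"ast\"o, J. Ok, Regularity theory for non-autonomous problems with a priori assumptions. Calc. Var. Partial Differential Equations 62:251, (2023). arXiv:2209.08917.

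\bibitem{KM} T. Kuusi, G. Mingione, Guide to nonlinear potential estimates. Bull. Math. Sci. 4, 1--82, (2014).

\bibitem{Lieb} G. M. Lieberman, The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations. Comm. Partial Differential Equations 16, 311--361, (1991).

\bibitem{Mar} P. Marcellini, Everywhere regularity for a class of elliptic systems without growth conditions. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23, 1--25, (1996).

\bibitem{SU} J. Sacks, K. Uhlenbeck, The existence of minimal immersions of 2-spheres. Ann. of Math. (2) 113, 1--24, (1981).

\bibitem{Zh} V. V. Zhikov, On Lavrentiev's phenomenon. Russian J. Math. Phys. 3, 249--269, (1995).

\end{thebibliography}

\end{document}
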